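\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathsf P}
\def\EE{\mathsf E}
\def\CC{\mathbf C}
\def\bG{\mathbf G}
\def\AA{\mathcal A}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\NN{\mathcal N}
\def\1{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Exact conditions for Bellman's principle]{On the exact conditions for Bellman's principle under control-dependent information}
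\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacka and Vidmar proved Bellman's principle for control-dependent information under a consistency assumption and a lattice assumption. We show that the principle holds for all pathwise rewards if and only if information is consistent and controls can be approximately pasted, and we compute the worst-case error when they cannot. For controls driven by their own observations we prove the principle at all stopping times, on an arbitrary probability space, with a c\`adl\`ag Bellman process under the usual conditions. We also determine the sample spaces on which Galmarino's test is valid.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and overview of results}
In many control problems the control decides what is seen: a searcher learns only about the places visited, a gambler only about the arms pulled. Each control $c$ then has its own filtration. Bellman's principle says that $V(c,S)$, the best conditional payoff available after following $c$ up to time $S$, is a supermartingale in $S$, and a martingale when $c$ is optimal.

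Jacka and Vidmar \cite[Theorem~5.7]{JV} proved the principle in this setting under two hypotheses. One is \emph{stability under stopping}: controls that agree up to $S$ have produced the same information, with the same law. The other is a \emph{weak upwards lattice property} of the conditional payoffs. For natural filtrations they verify stability through Galmarino's test, $\FF^X_S=\sigma(X^S)$. They prove the test on Blackwell sample spaces \cite[Theorem~7.9]{JV} and show that it can fail after completion. They leave open which times can be admitted without losing Bellman's principle \cite[Remark~5.5(ii)]{JV}, and whether the Blackwell assumption can be weakened \cite[Section~7.1]{JV}. We give the following answers.

\begin{enumerate}[(1)]
\item \emph{The exact condition.} Bellman's principle holds for every reward that depends on the control path by path if and only if the system is stable under stopping and, at each time, two controls can be pasted along an observed event up to an error of small probability (Theorem~\ref{thm:main}). The laws of different controls may be mutually singular. In a stable system, the largest possible violation of the principle by a reward with values in $[0,1]$ equals an explicit pasting distance (Theorem~\ref{thm:defect}).

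\item \emph{A form without side conditions.} Suppose that a control is admissible when it is predictable for the observations it generates. Then Bellman's principle holds at all stopping times, on every probability space, for raw and for augmented filtrations, provided that one conditions on the observed history (Theorem~\ref{thm:closed}). Stability and the lattice property are conclusions here. Under the usual conditions the right limits of the Bellman system form one c\`adl\`ag supermartingale.

\item \emph{The Blackwell assumption.} It can be weakened but not removed. Galmarino's test is valid on a measurable space if and only if the space is strongly Blackwell, and it can fail on a coanalytic set (Theorem~\ref{thm:galmarino}). Bellman's principle for the raw $\sigma$-fields $\FF^X_S$ holds in all models on a given probability space if and only if that space has the same property up to null sets (Theorem~\ref{thm:raw}). Every perfect probability space does.
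\end{enumerate}

The characterisation in (1) has to quantify over rewards, because a constant reward satisfies the principle in every system. For a single reward there is an elementary exact criterion, Proposition~\ref{prop:one}, which already contains the principle of \cite{JV}.

Section~\ref{sec:examples} gives two examples and section~\ref{sec:systems} the definitions. Section~\ref{sec:bellman} proves (1). Section~\ref{sec:info} studies natural filtrations at stopping times, and section~\ref{sec:closed} applies this to control.

\subsection{Literature overview}
That pasting or lattice conditions are sufficient for the martingale optimality principle is classical: see Rishel \cite{rishel}, Davis and Varaiya \cite{DV}, El Karoui \cite{EK} and Striebel \cite{striebel}. The closest work is \cite{JV}, whose framework we use. Gu and Zhang \cite{GZ} prove a dynamic programming principle in which the filtration itself is the control; their value function is deterministic.

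Converse results are known in neighbouring settings. Giner \cite{giner} characterised the families for which infimum and integral commute (see also \cite{CDT}), and Proposition~\ref{prop:one} is a conditional variant of his argument. Delbaen \cite{delbaen} and Nutz and Soner \cite{NS} showed that time consistency forces a closed convex, or maximally chosen, set of measures to be stable under pasting. Theorem~\ref{thm:main} is in that spirit. It differs in that the information depends on the control, its consistency is part of the conclusion, and no convexity or closedness is assumed.

Galmarino's test is standard on canonical spaces \cite[IV.100]{DM} and for sets of paths closed under stopping \cite[Section~1.1.3]{shiryaev}; see also the result of Haezendonck and Delbaen quoted in \cite[Appendix~A]{toldo}. The sufficiency half of Theorem~\ref{thm:galmarino} follows the argument of \cite{JV}; the converse is the new part. Example~\ref{ex:glance} is a relative of \cite[Examples~7.16 and~7.17]{JV}. Blackwell properties are surveyed in \cite{RR}, and Maitra \cite{maitra} found coanalytic sets that lack them. The use of $\sigma$-fields between $\FF_{S-}$ and $\FF_{S+}$ goes back to the work of Lenglart and El Karoui on Meyer $\sigma$-fields; see \cite{BB}.

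\subsection{Some general notation}
We write $\EE[Z;B]$ for $\EE[Z\1_B]$. Expectations are taken of variables with integrable negative part and may equal $+\infty$. For a map $S:\Omega\to[0,\infty]$ and a process $X$, put $X^S_t=X_{t\wedge S}$; the interval $[0,S]$ means $[0,\infty)$ when $S=\infty$. The map $S_A$ equals $S$ on $A$ and $\infty$ off $A$. We write $S\ll T$ if at every point $S<T$ or $T=\infty$. A set $A$ is \emph{$f$-saturated} if it is a union of level sets of the function $f$.

\section{Two examples}\label{sec:examples}
The first example shows that the lattice property is not necessary.

\begin{example}\label{ex:threshold}
\emph{Threshold rules.} Let $\Omega=[0,1]$ with Lebesgue measure. At time $1$ the controller sees $\omega$ and takes an action $c(\omega)\in\{0,1\}$. The set $\{c=1\}$ must be a finite union of intervals. Fix a Borel set $K$ that is not a.e.\ equal to such a union, and let $J(c)=\1_{\{c=\1_K\}}$. The maximum of the payoffs of the two constant rules is identically $1$, yet every rule pays $0$ with positive probability. So the lattice property \eqref{eq:lattice} below fails. We shall see that Bellman's principle holds nevertheless, for every reward of the form $j(\omega,c(\omega))$.
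\end{example}

The second is the source of all our negative results.

\begin{example}\label{ex:glance}
\emph{A glance just after a stopping time.} On a probability space $(\Omega,\FF,\PP)$ take a measurable $f:\Omega\to(0,1)$ and $A\in\FF$. Put
\[
S=1+f,\qquad Y_t=(t\wedge1)f,\qquad X_t=Y_t+\1_A(t-S)^+ .
\]
Both processes are continuous, $S$ is a predictable stopping time of both natural filtrations, and $X^S=Y^S=Y$. Also $\FF^Y_S=\sigma(f)$. On the other hand $A=\{X_2>X_1\}$ and, for $t\ge1$,
\[
A\cap\{S\le t\}=\{X_t>X_1\}\cup\big(A\cap\{f=t-1\}\big).
\]
If $A$ is $f$-saturated, the last set is $\emptyset$ or $\{f=t-1\}$, so $A\in\FF^X_S$ for the raw filtration. If instead $f$ has a diffuse law, the last set is null, so $A\in\FF^X_S$ for the completed filtration, whatever $A$ is.
\end{example}

\section{Stochastic control systems}\label{sec:systems}
We keep from \cite{JV} only the structure that our arguments use. In particular, stability is not assumed.

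\begin{definition}[Control system]\label{def:system}
A \textbf{control system} on a set $\Omega$ consists of:
\begin{enumerate}[(i)]
\item a set $\CC$ of controls and, for each $c\in\CC$, a probability $\PP^c$ on a $\sigma$-field $\FF^c$, with expectation $\EE^c$;
\item a set $\bG$ of \textbf{times} and, for each $S\in\bG$, a set $\CC_S\subset\CC$ partitioned into classes. We write $\DD(c,S)$ for the class of $c$, and $c\sim_Sd$ if $d\in\DD(c,S)$;
\item for $S\in\bG$ and $c\in\CC_S$, a $\sigma$-field $\GG^c_S\subset\FF^c$.
\end{enumerate}
There is an initial time $o$ with $\DD(c,o)=\CC$ and $\GG^c_o=\{\emptyset,\Omega\}$ for all $c$. The laws $\PP^d$, $d\in\DD(c,S)$, are required to be defined on
$\KK(c,S)=\bigvee_{d\in\DD(c,S)}\GG^d_S$
and to have the same null sets there. We write $S\preceq_cT$ if $c\in\CC_S\cap\CC_T$, $\GG^c_S\subset\GG^c_T$ and $\DD(c,T)\subset\DD(c,S)$.
\end{definition}

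Here $\DD(c,S)$ stands for the controls that agree with $c$ up to $S$, and $\GG^c_S$ for what is known at $S$ under $c$. The requirement on null sets gives a meaning to the essential supremum in the next definition.

\begin{definition}[Bellman system]
A \textbf{reward} $J$ assigns to each $c$ an $\FF^c$-measurable $J(c):\Omega\to[-\infty,\infty]$. Controls outside $\CC_J=\{c:\EE^cJ(c)^-<\infty\}$ are discarded. For $c\in\CC_S\cap\CC_J$ put
\[
J(c,S)=\EE^c[J(c)\mid\GG^c_S],\qquad V(c,S)=\esssup_{d\in\DD(c,S)\cap\CC_J}J(d,S),
\]
the essential supremum being taken in $\KK(c,S)$. Thus $V(c,S)$ depends on $c$ only through its class, and $V(c,o)$ is the optimal value $v=\sup_{c\in\CC_J}\EE^cJ(c)$.

\textbf{Bellman's principle holds for $J$} if, for every $c\in\CC_J$, each $V(c,S)$ has a $\GG^c_S$-measurable version and
\[
\EE^c[V(c,T)\mid\GG^c_S]\le V(c,S)\quad\text{a.s. whenever }S\preceq_cT .
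\]
\end{definition}

\begin{remark}\label{rem:B}
This is assertion (B1) of \cite[Theorem~5.7]{JV}, and it implies assertions (B2)--(B4) there. Indeed, it gives $\EE^cJ(c)\le\EE^cV(c,T)\le v$. So $V(c,\cdot)$ has constant mean if $c$ is optimal, and it is the martingale $J(c,\cdot)$ if also $v<\infty$. If $V(c,S)=J(c,S)$ is integrable and $S\preceq_cT$, then $\EE^cV(c,T)\le\EE^cJ(c)$, whence $V(c,T)=J(c,T)$. The remaining assertion, (B5), does not use the lattice property.
\end{remark}

\begin{definition}[Stability]
The system is \textbf{stable at $S$} if, whenever $c\sim_Sd$, every set in $\GG^d_S$ differs by a null set from one in $\GG^c_S$, and $\PP^c=\PP^d$ on $\GG^d_S$. It is \textbf{stable} if this holds at every time.
\end{definition}

In a stable system $\KK(c,S)=\GG^c_S$ up to null sets, and all laws of the class agree on it. The coherent control systems of \cite{JV} are stable systems with $\CC_S=\CC$, and the order between control times used there implies $\preceq_c$.

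\begin{definition}[Bifurcations]
A \textbf{bifurcation at $(c,S)$} is a finite family $\beta=(d_i,A_i)_{i\le n}$, where $d_i\in\DD(c,S)$ and the sets $A_i\in\GG^c_S$ partition $\Omega$. When a reward $J$ is given we require $d_i\in\CC_J$, and put
\[
J(\beta;B)=\sum_i\EE^{d_i}[J(d_i);A_i\cap B],\qquad B\in\GG^c_S .
\]
A control in $\DD(c,S)$ counts as a bifurcation with one term.
\end{definition}

To vary the reward within a natural class we need to know when two controls act alike.

\begin{definition}[Pathwise systems]\label{def:pathwise}
A system is \textbf{pathwise} if all the $\FF^c$ equal one $\sigma$-field $\FF$, each control is a map on $\Omega$ (with $c(\omega)$ the full record of the actions taken), the sets $\{c=d\}$ lie in $\FF$, and:
\begin{enumerate}[(L1)]
\item $\PP^c$ and $\PP^d$ agree on measurable subsets of $\{c=d\}$;
\item if $d\sim_Sd'$ and $e\in\CC$ satisfies $\PP^e(e\in\{d,d'\})=1$, then $e\sim_Sd$.
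\end{enumerate}
A reward is \textbf{local} if $J(c)=J(d)$ $\PP^c$-a.s.\ on $\{c=d\}$ for all $c,d$.
\end{definition}

Condition (L1) is automatic if there is only one law. Given (L1), condition (L2) holds when the classes are defined by almost sure agreement of the actions up to $S$.

Consider a stable pathwise system. To a bifurcation $\beta$ we attach the map $b_\beta$ equal to $d_i$ on $A_i$, and the probability $\PP^\beta=\sum_i\PP^{d_i}(A_i\cap\cdot\,)$. The map $b_\beta$ need not be a control. By (L1), $\PP^\beta$ and $\PP^{\beta'}$ agree on subsets of $\{b_\beta=b_{\beta'}\}$. It follows that
\[
\rho(\beta,\beta')=\PP^\beta(b_\beta\ne b_{\beta'})
\]
is symmetric and satisfies the triangle inequality. For a local reward, $J(\beta;B)=\EE^\beta[J(\beta);B]$, where $J(\beta)=J(d_i)$ on $A_i$. Moreover $J(\beta)=J(\beta')$ a.s.\ on $\{b_\beta=b_{\beta'}\}$.

\begin{definition}[Approximate pasting]
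A pathwise system has \textbf{approximate pasting at $S$} if, for all $c\in\CC_S$, $d,d'\in\DD(c,S)$, $A\in\GG^c_S$ and $\epsilon>0$, there is $e\in\DD(c,S)$ with
\[
\PP^e(e\in\{d,d'\})=1\quad\text{and}\quad\PP^e(e\ne b)<\epsilon,
\]
where $b=d$ on $A$ and $b=d'$ off $A$.
\end{definition}

\section{Bellman's principle}\label{sec:bellman}
We begin with one reward. The weak upwards lattice property \cite[Assumption~5.3]{JV} asks that, for all $d,d'\in\DD(c,T)$ and $\epsilon,M\in(0,\infty)$, some $e\in\DD(c,T)$ satisfy
\begin{equation}\label{eq:lattice}
J(e,T)\ge M\wedge\big(J(d,T)\vee J(d',T)\big)-\epsilon\quad\text{a.s.}
\end{equation}
(all controls being taken from $\CC_J$).

\begin{proposition}\label{prop:one}
Let $J$ be a reward in a stable system. For $c\in\CC_T\cap\CC_J$ and $B\in\GG^c_T$,
\begin{equation}\label{eq:rep}
\EE^c[V(c,T);B]=\sup_{\beta\text{ at }(c,T)}J(\beta;B).
\end{equation}
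Furthermore (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Leftrightarrow$(d), where:
\begin{enumerate}[(a)]
\item the weak upwards lattice property holds;
\item for all such $c$, $T$, $B$ and every $\beta$ at $(c,T)$,
\begin{equation}\label{eq:star}
J(\beta;B)\le\sup_{e\in\DD(c,T)\cap\CC_J}\EE^e[J(e);B];
\end{equation}
\item $\sup_{\beta\text{ at }(c,T)}J(\beta;B)\le\sup_{\beta'\text{ at }(c,S)}J(\beta';B)$ whenever $c\in\CC_J$, $S\preceq_cT$ and $B\in\GG^c_S$;
\item Bellman's principle holds for $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
By stability, each $J(d,T)$ with $d\sim_Tc$ has a $\GG^c_T$-measurable version, and
\[
J(\beta;B)=\EE^c\Big[\sum_i\1_{A_i}J(d_i,T);B\Big].
\]
For fixed $d_1,\dots,d_n$, the best partition gives $\EE^c[\max_iJ(d_i,T);B]$. An essential supremum is attained along a countable subfamily, so monotone convergence yields \eqref{eq:rep}, and with it (c)$\Leftrightarrow$(d).

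Since $\DD(c,T)\subset\DD(c,S)$, (b) implies (c). Under (a), induction on $n$ gives an $e$ with $J(e,T)\ge M\wedge\max_iJ(d_i,T)-\epsilon$. Integrating over $B$, then letting $\epsilon\downarrow0$ and $M\uparrow\infty$, we obtain (b).
\end{proof}

Here is the main result.

\begin{theorem}[Exact form of Bellman's principle]\label{thm:main}
For a pathwise system the following are equivalent.
\begin{enumerate}[(i)]
\item Bellman's principle holds for every local reward.
\item For every local reward with values in $\{-\infty,0,1\}$, every $S$ and every $c\in\CC_S\cap\CC_J$, the variable $V(c,S)$ has a $\GG^c_S$-measurable version and $\EE^cV(c,S)\le v$.
\item At every time the system is stable and has approximate pasting.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (iii) concerns one time at a time. The times that satisfy it therefore form the \emph{largest} family on which Bellman's principle holds for all local rewards. This makes precise the suggestion in \cite[Remark~5.5(ii)]{JV} that a time can be admitted when the controller is able to act at it.
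\end{remark}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $o\preceq_cS$.

(ii)$\Rightarrow$(iii). \emph{Stability.} Let $c\sim_Sd$ and $A\in\GG^d_S$. Consider the local reward
\[
J(e)=\1_{A\cap\{e=d\}} .
\]
By (L1), $\EE^eJ(e)=\PP^d(A\cap\{e=d\})$, so $v=\PP^d(A)$. Now $V(d,S)\ge J(d,S)=\1_A$ and $\EE^dV(d,S)\le v$. Hence $V(c,S)=V(d,S)=\1_A$ up to a null set of $\KK(c,S)$. Applying (ii) to $c$, we find that $A$ lies in $\GG^c_S$ up to a null set and that $\PP^c(A)\le\PP^d(A)$. The same inequality for $\Omega\setminus A$ gives equality.

\emph{Pasting.} Let $d,d',A,b$ be as in the definition of approximate pasting. Consider the local reward
\[
J(e)=\begin{cases}\1_{\{e=b\}}&\text{on }\{e=d\}\cup\{e=d'\},\\-\infty&\text{elsewhere.}\end{cases}
\]
Then $\CC_J$ consists of the controls $e$ with $\PP^e(e\in\{d,d'\})=1$. It contains $d$ and $d'$, and by (L2) it is contained in $\DD(c,S)$. By the stability just proved, $J(d,S)\ge\1_A$ and $J(d',S)\ge\1_{\Omega\setminus A}$. Thus $V(d,S)\ge1$, and (ii) gives $v\ge1$. So some $e\in\CC_J$ has $\PP^e(e=b)>1-\epsilon$.

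(iii)$\Rightarrow$(i). We first claim that for every bifurcation $\beta=(d_i,A_i)_{i\le n}$ at $(c,T)$ and every $\epsilon>0$ there is $e\in\DD(c,T)$ with
\begin{equation}\label{eq:approx}
\PP^e(e\in\{d_1,\dots,d_n\})=1,\qquad\rho(e,\beta)<\epsilon .
\end{equation}
This is trivial for $n=1$. For $n>1$, form $\beta^-$ by merging $A_n$ into $A_1$ and dropping $d_n$. Let $e'$ satisfy \eqref{eq:approx} for $\beta^-$ and $\epsilon/2$. Let $\gamma$ be the bifurcation that uses $d_n$ on $A_n$ and $e'$ elsewhere, so that $\rho(\gamma,\beta)\le\rho(e',\beta^-)$. Approximate pasting gives $e\in\DD(c,T)$ with $\PP^e(e\in\{e',d_n\})=1$ and $\rho(e,\gamma)<\epsilon/2$. By (L1) and the triangle inequality, $e$ satisfies \eqref{eq:approx}.

Now let $J$ be local and $d_i\in\CC_J$, and write $b=b_\beta$. Choose $e_k$ as in \eqref{eq:approx} with $\epsilon=2^{-k}$. For every $F\in\FF$,
\[
\EE^{e_k}[J(e_k)^-;F]\le\sum_i\EE^{d_i}\big[J(d_i)^-;F\cap\{e_k=d_i\}\big].
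\]
With $F=\Omega$ this shows that $e_k\in\CC_J$. With $F=\{e_k\ne b\}$ the right side tends to $0$, because $\PP^{d_i}(F\cap\{e_k=d_i\})\le\PP^{e_k}(F)<2^{-k}$. Finally, for $B\in\GG^c_T$,
\[
\EE^{e_k}[J(e_k);B\cap\{e_k=b\}]=\EE^\beta[J(\beta);B\cap\{e_k=b\}],
\]
and $\PP^\beta$-a.s.\ we have $e_k=b$ for all large $k$. Fatou's lemma gives $\liminf_k\EE^{e_k}[J(e_k);B]\ge J(\beta;B)$. This is \eqref{eq:star}, and Proposition~\ref{prop:one} applies.
\end{proof}

\noindent\textbf{Example~\ref{ex:threshold} continued.} At time $1$ all controls lie in one class and the information is the Borel $\sigma$-field, so the system is stable. Every Borel set is close in measure to a finite union of intervals, so approximate pasting holds. Theorem~\ref{thm:main} gives Bellman's principle for all local rewards. In particular, condition (a) of Proposition~\ref{prop:one} is strictly stronger than (b).

\medskip
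The value $-\infty$ in Theorem~\ref{thm:main} expresses a hard constraint. If only bounded rewards are of interest, there is a quantitative answer.

\begin{theorem}[The Bellman defect]\label{thm:defect}
In a stable pathwise system, if $S\preceq_cT$, then
\begin{equation}\label{eq:defect}
\sup_J\,\EE^c\Big[\big(\EE^c[V(c,T)\mid\GG^c_S]-V(c,S)\big)^+\Big]
=\sup_{\beta\text{ at }(c,T)}\ \inf_{\beta'\text{ at }(c,S)}\rho(\beta,\beta'),
\end{equation}
where $J$ runs over the local rewards with values in $[0,1]$. A pathwise system satisfies Bellman's principle for all bounded local rewards if and only if it is stable and the right side of \eqref{eq:defect} vanishes whenever $S\preceq_cT$.
\end{theorem}
\begin{proof}
Given $J$, let $B=\{\EE^c[V(c,T)\mid\GG^c_S]>V(c,S)\}$. By \eqref{eq:rep}, the expectation on the left of \eqref{eq:defect} equals $\sup_\beta J(\beta;B)-\sup_{\beta'}J(\beta';B)$. The contributions of $\{b_\beta=b_{\beta'}\}$ to $J(\beta;B)$ and $J(\beta';B)$ are equal, so $J(\beta;B)-J(\beta';B)\le\rho(\beta,\beta')$. This proves ``$\le$''.

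Conversely, fix $\beta$ and take $J(e)=\1_{\{e=b_\beta\}}$. Then $J(\beta;\Omega)=1$, while $J(\beta';\Omega)=1-\rho(\beta,\beta')$ for all $\beta'$. By \eqref{eq:rep}, $V(c,T)=1$ and $\EE^cV(c,S)=1-\inf_{\beta'}\rho(\beta,\beta')$. This proves ``$\ge$''.

The last assertion follows by rescaling, since the proof of stability in Theorem~\ref{thm:main} used only rewards with values in $\{0,1\}$.
\end{proof}

\section{Natural filtrations at stopping times: informational consistency}\label{sec:info}
\subsection{The observed history}
Fix a probability space $(\Omega,\FF,\PP)$. A process is a family $X=(X_t)_{t\ge0}$ of $\FF$-measurable maps into a measurable space. We treat two cases together. In the \textbf{raw case}, $\NN=\{\emptyset\}$. In the \textbf{completed case}, $\FF$ is complete and $\NN$ is the family of null sets. ``Essentially'' means outside a member of $\NN$. Put
\[
\FF^X_t=\sigma(X_s:s\le t)\vee\NN,\qquad t\in[0,\infty].
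\]
Each member of $\FF^X_t$ is essentially of the form $\{X|_{[0,t]}\in B\}$ with $B$ product measurable. A jointly measurable process that is essentially equal to a predictable one is predictable.

Call $S$ \textbf{optional for $X$} if $\{S<t\}\in\FF^X_t$ for all $t$. In the completed case these are exactly the stopping times of the usual augmentation. As usual,
\begin{align*}
\FF^X_{S+}&=\{A\in\FF^X_\infty:A\cap\{S<t\}\in\FF^X_t\text{ for all }t\},\\
\FF^X_{S-}&=\FF^X_0\vee\sigma\big(B\cap\{t<S\}:B\in\FF^X_t,\ t\ge0\big).
\end{align*}
We use the following standard facts \cite[Chapter~IV]{DM}, for $S,T$ optional and $A\in\FF^X_{S+}$. The time $S_A$ is optional, and $\rrbracket S,\infty\llbracket$ is predictable. The sets $A\cap\{S<T\}$ and $A\cap\{T=\infty\}$ lie in $\FF^X_{T-}$. If $S\le T$, then $\FF^X_{S-}\subset\FF^X_{T-}$ and $\FF^X_{S+}\subset\FF^X_{T+}$.

Call $X$ \textbf{progressive} if it is progressively measurable for $(\FF^X_{t+})$. This is so if its paths are right-continuous in a metric space. The \textbf{observed history} at $S$ is
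\[
\HH^X_S=\sigma(S,X^S)\vee\NN .
\]
At a deterministic time $t$ it equals $\FF^X_t$.

\begin{lemma}\label{lem:history}
Let $X$ be progressive and let $S\le T$ be optional for $X$. Then $\FF^X_{S-}\subset\HH^X_S\subset\FF^X_{S+}$ and $\HH^X_S\subset\HH^X_T$. If $S\ll T$, then $\FF^X_{S+}\subset\HH^X_T$.
\end{lemma}
\begin{proof}
The first inclusion holds because $X_0=X^S_0$, and $X=X^S$ on $[0,t]$ when $t<S$. The second is the usual consequence of progressive measurability.

Next, $S$ and $\{S<T\}$ are $\FF^X_{T-}$-measurable. If $A\in\sigma(X^S_t)\subset\FF^X_{S+}$, then $A\cap\{S<T\}\in\FF^X_{T-}$, while on $\{S=T\}$ we have $X^S_t=X^T_t$. Hence $A\in\HH^X_T$.

Finally, if $S\ll T$, each $A\in\FF^X_{S+}$ is the union of $A\cap\{S<T\}$ and $A\cap\{T=\infty\}$, which lie in $\FF^X_{T-}$.
\end{proof}

\begin{lemma}[Consistency]\label{lem:consistent}
Let $X,Y$ be progressive, let $T$ be optional for both, and suppose that essentially $X^T=Y^T$. Then $\HH^X_T=\HH^Y_T$, and:
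\begin{enumerate}[(a)]
\item every $S\le T$ that is optional for $X$ is optional for $Y$;
\item if moreover $S\ll T$, then $\FF^X_{S+}=\FF^Y_{S+}$;
\item $T$ is optional for every process $Z$ whose path is, for essentially every $\omega$, either $X(\omega)$ or $Y(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality of the histories is immediate. If $B\in\FF^X_t$, then $B\cap\{t\le T\}\in\FF^Y_t$, since the two paths agree on $[0,t]$ on the event $\{t\le T\}\in\FF^Y_t$. Now use the identity
\[
A\cap\{S<t\}=\big(A\cap\{S<t\}\cap\{t\le T\}\big)\cup\big(A\cap\{T<t\}\big).
\]
With $A=\Omega$ it proves (a). If $S\ll T$ and $A\in\FF^X_{S+}$, then $A\in\HH^X_T=\HH^Y_T\subset\FF^Y_{T+}$ by Lemma~\ref{lem:history}. The identity then gives $A\in\FF^Y_{S+}$, and (b) follows by symmetry.

For (c), write $\{T<t\}=\{X|_{[0,t]}\in B\}=\{Y|_{[0,t]}\in B'\}$, essentially. On $\{T<t\}$ the path $Z|_{[0,t]}$ lies in $B$ or in $B'$. On $\{T\ge t\}$ it equals both $X|_{[0,t]}$ and $Y|_{[0,t]}$, so it lies in neither. Thus essentially $\{T<t\}=\{Z|_{[0,t]}\in B\cup B'\}$.
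\end{proof}

\subsection{The raw case}
In this subsection $\NN=\{\emptyset\}$. A stopping time satisfies $\{S\le t\}\in\FF^X_t$ for all $t$, and $\FF^X_S$ consists of the $A\in\FF^X_\infty$ with $A\cap\{S\le t\}\in\FF^X_t$ for all $t$.

\begin{definition}
$(\Omega,\FF)$ is \textbf{strongly Blackwell} if, for every measurable $f:\Omega\to(0,1)$, every $f$-saturated $A\in\FF$ lies in $\sigma(f)$. We call $(\Omega,\FF,\PP)$ \textbf{almost Blackwell} if every such $A$ is a.s.\ equal to a member of $\sigma(f)$.
\end{definition}

\begin{theorem}[Exact form of Galmarino's test]\label{thm:galmarino}
The following are equivalent.
\begin{enumerate}[(i)]
\item $(\Omega,\FF)$ is strongly Blackwell.
\item $\FF^X_S=\sigma(X^S)$ for every process $X$, with any state space, and every stopping time $S$ such that $\sigma(X^S)$ is countably generated and contained in $\FF^X_S$.
\item $\FF^X_S=\FF^Y_S$ whenever $X,Y$ are continuous real processes, $S$ is a stopping time of both, and $X^S=Y^S$.
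\end{enumerate}
The equivalence remains true if in (i) we write ``almost Blackwell'' and the equalities of $\sigma$-fields in (ii) and (iii) are read up to $\PP$-null sets.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Being countably generated, $\sigma(X^S)$ equals $\sigma(f)$ for some $f:\Omega\to(0,1)$. It suffices to show that every $A\in\FF^X_S$ is $f$-saturated. Let $f(\omega)=f(\omega')$ and, without loss of generality, $t=S(\omega)\le S(\omega')$. At both points $X$ agrees with $X^S$ on $[0,t]$, so no set in $\FF^X_t$ separates them. One of the sets $A\cap\{S\le t\}$ and $(\Omega\setminus A)\cap\{S\le t\}$ contains $\omega$, and both lie in $\FF^X_t$. That set therefore contains $\omega'$ too.

(ii)$\Rightarrow$(iii). For a continuous real process, $\sigma(X^S)$ is generated by the rational times and is contained in $\FF^X_S$.

(iii)$\Rightarrow$(i). If $A\in\FF$ is $f$-saturated, Example~\ref{ex:glance} gives $A\in\FF^X_S=\FF^Y_S=\sigma(f)$.

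The same three arguments prove the almost sure version.
\end{proof}

\begin{remark}\label{rem:blackwell}
\leavevmode
\begin{enumerate}[(1)]
\item The Blackwell spaces of \cite{JV} are strongly Blackwell, by Blackwell's theorem \cite[III.26]{DM}. So Theorem~\ref{thm:galmarino} contains the Blackwell case of the identity in \cite[Theorem~7.9]{JV}, and removes the Hausdorff condition imposed there.

\item Every perfect probability space is almost Blackwell. Recall that $\PP$ is perfect if the range of each real random variable $g$ contains a Borel set $B$ with $\PP(g\in B)=1$. Take $g=f+2\cdot\1_A$ with $A$ $f$-saturated. Then $\{f+2\in B\}$ is contained in $A$ and a.s.\ equal to it. This covers all Radon probabilities, and all Borel probabilities on universally measurable subsets of Polish spaces.

\item The exact test can fail on a coanalytic set. Let $C_0,C_1\subset(0,1)$ be disjoint coanalytic sets that no Borel set separates \cite[Section~35.A]{kechris}. On $\Omega=(C_0\times\{0\})\cup(C_1\times\{1\})$, with its Borel sets, let $f$ be the first coordinate. Then $A=C_1\times\{1\}$ is $f$-saturated but not in $\sigma(f)$.

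\item The almost sure test can fail as well. Let $\Omega=(0,1)$, let $f$ be the identity, and let $A$ have inner measure $0$ and outer measure $1$. On the $\sigma$-field generated by $A$ and the Borel sets, define $\PP(B\cap A)=\PP(B\setminus A)=\mathrm{Leb}(B)/2$ for Borel $B$. Then $A$ is $f$-saturated, independent of $f$, and of probability $1/2$.

\item Countable generation cannot be dropped from (ii), even on a Polish space. In Example~\ref{ex:glance} take $\Omega=(0,1)\times\{0,1\}$, $f$ the first coordinate and $A=(0,1)\times\{1\}$. Give $X$ the extra component $\1_{A\cap\{f=t\}}$. Then $A\in\FF^X_S$ and $\sigma(X^S)\subset\FF^X_S$. But each member of $\sigma(X^S)$ agrees with a member of $\sigma(f)$ outside countably many level sets of $f$, and $A$ does not.
\end{enumerate}
\end{remark}

\subsection{The completed case}
Here no assumption on the sample space is needed for predictable times. The next result removes the Blackwell hypothesis from \cite[Corollary~7.20]{JV}. It also supplies the comparison of stopping times asked for at the end of \cite[Section~7.3]{JV}.

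\begin{proposition}\label{prop:predictable}
In the completed case, let $X$ be jointly measurable and let $S$ be a random time. Then $S$ is predictable for $\FF^X$ if and only if it is predictable for $\FF^{X^S}$. When it is, $\FF^X_{S-}\subset\sigma(X^S)\vee\NN$. If also $\FF^X$ is quasi-left-continuous, then $\FF^X_S\subset\sigma(X^S)\vee\NN$.
\end{proposition}
\begin{proof}
Let $Y,Z$ be $X,X^S$ in either order, and suppose that $\llbracket S,\infty\llbracket$ is $\FF^Y$-predictable. By Lemma~\ref{lem:trace}, it coincides on $\llbracket0,S\rrbracket$ with an $\FF^Z$-predictable set $K$. Then $S$ is the d\'ebut of $K$, so it is optional for $Z$ by the d\'ebut theorem \cite[IV.50]{DM}. Hence $\llbracket S,\infty\llbracket\,=K\,\cup\,\rrbracket S,\infty\llbracket$ is $\FF^Z$-predictable.

In particular $S$ is $\sigma(X^S)\vee\NN$-measurable. So this $\sigma$-field equals $\HH^X_S$, which contains $\FF^X_{S-}$ as in Lemma~\ref{lem:history}. Quasi-left-continuity gives $\FF^X_S=\FF^X_{S-}$.
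\end{proof}

Example~\ref{ex:glance}, with $f$ uniform and $A$ a nontrivial event independent of $f$, shows that quasi-left-continuity cannot be omitted from the last assertion.

\section{Closed-loop control}\label{sec:closed}
We keep the setting of section~\ref{sec:info}, raw or completed, with the single law $\PP$.

\begin{definition}[Closed-loop model]
A \textbf{closed-loop model} consists of a right-continuous filtration $(\AA_t)$ with $\NN\subset\AA_t\subset\FF$, a set $\CC'$ of processes with values in a measurable space $U$, and for each $c\in\CC'$ a progressive, $(\AA_t)$-adapted \textbf{observation} $X^c$. All observations have the same state space, and for all $c,d\in\CC'$:
\begin{enumerate}[(C1)]
\item essentially, for all $t$: if $c=d$ on $[0,t]$, then $X^c_t=X^d_t$;
\item if $S$ is an $(\AA_t)$-stopping time, $A\in\AA_S$, and essentially $c=d$ on $[0,S]$, then the process equal to $d$ on $A$ and to $c$ off $A$ lies in $\CC'$.
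\end{enumerate}
The set $\CC$ of \textbf{admissible} controls consists of those $c\in\CC'$ that are predictable for $(\FF^{X^c}_t)$. A reward is local if $J(c)=J(d)$ a.s.\ on $\{c=d\}$ for all $c,d$.
\end{definition}

One may write ``adapted'' for ``predictable'' in the definition of $\CC$; we cover both choices. Condition (C1) is causality. Condition (C2) does not involve the observations. It holds, for instance, when $\CC'$ consists of all $(\AA_t)$-predictable processes with paths in a given set. The random field model of \cite[Example~3.15]{JV} is a closed-loop model.

We abbreviate $\FF^{X^c}_\bullet$ and $\HH^{X^c}_\bullet$ to $\FF^c_\bullet$ and $\HH^c_\bullet$. Besides $o$, we introduce two times, $S$ and $S+$, for every map $S:\Omega\to[0,\infty]$. Let $\CC_S=\CC_{S+}$ be the set of $c\in\CC$ such that $S$ is optional for $X^c$, and put
\begin{align*}
\DD(c,S)&=\{d\in\CC_S:\text{essentially }d=c\text{ on }[0,S]\},&\GG^c_S&=\HH^c_S,\\
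\DD(c,S+)&=\bigcup\{\DD(c,R):R\text{ optional for }X^c,\ S\ll R\},&\GG^c_{S+}&=\FF^c_{S+}.
\end{align*}
Thus a controller who is to know $\FF^c_{S+}$ must go on following $c$ until some later time. At a deterministic time $t$, $V(c,t)$ is the Bellman process of \cite{JV}.

\begin{theorem}[Bellman's principle in closed loop]\label{thm:closed}
Consider any closed-loop model, raw or completed, on any probability space.
\begin{enumerate}[(a)]
\item The above is a stable control system. If $S\le T$ are optional for $X^c$, then $S\preceq_cT$, $S\preceq_cT+$ and $S+\preceq_cT+$. If also $S\ll T$, then $S+\preceq_cT$.
\item For every bifurcation $\beta$, the map $b_\beta$ is an admissible control in the same class. Bellman's principle holds for every local reward.
\item In the completed case, let $J$ be local, $v<\infty$ and $c\in\CC_J$. There is a c\`adl\`ag $(\FF^c_{t+})$-supermartingale $V^c$ such that, with $V^c_\infty=\EE[J(c)\mid\FF^c_\infty]$,
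\[
V^c_S=V(c,S+)\quad\text{a.s., for every stopping time $S$ of }(\FF^c_{t+}).
\]
Moreover, for each $t$, $V(c,t+1/n)\to V^c_t$ a.s.\ and in $L^1$.
\end{enumerate}
\end{theorem}

The point to be proved is that a pasted control is predictable for the observations that it generates itself.

\begin{lemma}[Pasting]\label{lem:paste}
Let $c\in\CC_R$, $d\in\DD(c,R)$ and $A\in\HH^c_R$. Let $b=d$ on $A$ and $b=c$ off $A$. Then $b$ is admissible and lies in both $\DD(c,R)$ and $\DD(c,R_A)$.
\end{lemma}
\begin{proof}
Since $\FF^c_t\subset\AA_t$, the time $R$ is an $(\AA_t)$-stopping time and $A\in\FF^c_{R+}\subset\AA_R$. So $b\in\CC'$ by (C2). By (C1), essentially $X^b=X^d$ on $A$, $X^b=X^c$ off $A$, and the three observations agree on $[0,R]$.

By Lemma~\ref{lem:consistent}(c), $R$ is optional for $X^b$. Hence $A\in\HH^c_R=\HH^b_R\subset\FF^b_{R+}$. So $R_A$ is optional for $X^b$ as well as for $X^c$, and $\Lambda=\,\rrbracket R_A,\infty\llbracket$ is $\FF^b$-predictable.

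Essentially, for $(t,\omega)\in\Lambda$ we have $b_t=d_t$ and $X^b=X^d$ on $[0,t]$. For $(t,\omega)\notin\Lambda$ we have $b_t=c_t$ and $X^b=X^c$ on $[0,t]$. Let $U_0\subset U$ be measurable. By Lemma~\ref{lem:trace}, the sets $\{d\in U_0\}\cap\Lambda$ and $\{c\in U_0\}\setminus\Lambda$ are $\FF^b$-predictable. Their union is essentially $\{b\in U_0\}$, so $b$ is predictable. If admissibility means adaptedness, the same decomposition at a fixed $t$, along $\{R_A<t\}\in\FF^b_t$, shows that $b_t$ is $\FF^b_t$-measurable.

Finally, essentially $b=c$ on $[0,R_A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
(a) The sets $\DD(c,S)$ partition $\CC_S$. By (C1) and Lemma~\ref{lem:consistent}, $\HH^c_S$ is constant on each of them, and $\DD(c,T)\subset\DD(c,S)$ when $S\le T$ are optional for $X^c$.

Next consider $\sim_{S+}$. It is reflexive (take $R=\infty$). If $d\in\DD(c,R)$ with $S\ll R$, then $d\in\CC_S$ and $c\in\DD(d,R)$, so it is symmetric. If also $e\in\DD(d,R')$ with $S\ll R'$, then $c,e\in\DD(d,R\wedge R')$ and $S\ll R\wedge R'$, so it is transitive. By Lemma~\ref{lem:consistent}(b), $\FF^c_{S+}$ is constant on each class. The order relations follow from Lemma~\ref{lem:history} and the inclusions between classes noted above.

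(b) At $(c,S)$, apply Lemma~\ref{lem:paste} repeatedly to get $b_\beta\in\DD(c,S)$. At $(c,S+)$, the finitely many controls of $\beta$ lie in one class $\DD(c,R)$ with $S\ll R$, and $\FF^c_{S+}\subset\HH^c_R$. So again $b_\beta\in\DD(c,R)\subset\DD(c,S+)$. For a local reward, $b_\beta\in\CC_J$ and $J(\beta;B)=\EE[J(b_\beta);B]$. Thus \eqref{eq:star} holds, and Proposition~\ref{prop:one} gives Bellman's principle.

(c) Write $W(S)=V(c,S+)$; all times below are optional for $X^c$. By (b) and \eqref{eq:rep}, $W(S)$ is integrable and
\begin{equation}\label{eq:mean}
\EE W(S)=\sup\{\EE J(d):d\in\DD(c,S+)\cap\CC_J\}\le v .
\end{equation}

\emph{Step 1: $W(S)=W(T)$ a.s.\ on $A=\{S=T\}$.} Let $d\in\DD(c,R)\cap\CC_J$ with $S\ll R$. The set $A$ lies in $\FF^c_{T+}$ and in $\FF^c_{S+}\subset\HH^c_R$. The control $b$ of Lemma~\ref{lem:paste} lies in $\DD(c,R_A)$, and $T\ll R_A$, so $b\in\DD(c,T+)$. The $\sigma$-fields $\FF^c_{S+}$ and $\FF^c_{T+}$ have the same trace on $A$, and $J(b)=J(d)$ there. Hence on $A$ we have $J(d,S+)=J(b,T+)\le W(T)$. Take the essential supremum over $d$, then exchange $S$ and $T$.

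\emph{Step 2: if $S_n\downarrow S$, then $\EE W(S_n)\to\EE W(S)$.} By (b), $\EE W(S_n)\le\EE W(S)$. Let $d\in\DD(c,R)\cap\CC_J$ with $S\ll R$, and put $A_n=\{S_n<R\}\in\FF^c_{R-}\subset\HH^c_R$. The control $b_n$ equal to $d$ on $A_n$ and to $c$ elsewhere lies in $\DD(c,R_{A_n})\subset\DD(c,S_n+)$. On $\{S<R\}$ we have $b_n=d$ for large $n$. Elsewhere $R=\infty$, so a.s.\ $b_n=c=d$. Since $J(b_n)\ge-J(c)^--J(d)^-$, Fatou's lemma gives $\liminf_n\EE W(S_n)\ge\EE J(d)$. Now use \eqref{eq:mean}.

\emph{Step 3.} The process $(W(t))_{t\ge0}$ is a supermartingale with right-continuous mean, in a filtration satisfying the usual conditions. So it has a c\`adl\`ag modification $V^c$ \cite[Theorem~1.3.13]{KS}. Also $W(\infty)=V^c_\infty$. Given $S$, let $S_n=2^{-n}(\lfloor2^nS\rfloor+1)$, with $S_n=\infty$ where $S=\infty$. By Step~1, $W(S_n)=V^c_{S_n}\to V^c_S$ a.s. By Step~2 and Lemma~\ref{lem:backward}, $W(S_n)\to W(S)$ a.s. Hence $V^c_S=W(S)$.

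Finally, for $u>t$ we have $t+\preceq_cu\preceq_cu+$, so $\EE W(u)\le\EE V(c,u)\le\EE W(t)$. Step~2 and Lemma~\ref{lem:backward} give $V(c,t+1/n)\to W(t)$ a.s.\ and in $L^1$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:paste} uses the law only through $\NN$. So (a) and (b) remain true, with the same proof, for laws $\PP^c$ on $\FF$ that satisfy (L1) and agree within each class on the $\sigma$-field of that class. In the completed case these laws must have the same null sets as $\PP$.
\end{remark}

It remains to decide when the raw $\sigma$-fields $\FF^c_S$ can be used in place of the observed history. Given a raw closed-loop model, let its \textbf{raw system} be the one considered in \cite[Example~3.15]{JV}. Its times, besides $o$, are the families $(S^c)_{c\in\CC}$ in which $S^c$ is a stopping time of $\FF^c$ and $S^d=S^c$ whenever $d=c$ on $[0,S^c]$. The class of $c$ is $\{d\in\CC:d=c\text{ on }[0,S^c]\}$, and the information is $\FF^c_{S^c}$.

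\begin{theorem}\label{thm:raw}
For a probability space $(\Omega,\FF,\PP)$ the following are equivalent.
\begin{enumerate}[(i)]
\item It is almost Blackwell.
\item In every raw closed-loop model on it with right-continuous observations in a separable metric space, the raw system satisfies Bellman's principle for all local rewards.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Write $S=S^c$. The class of $c$ in the raw system is $\DD(c,S)$. For $d$ in this class, $\sigma((X^d)^S)\subset\HH^d_S\subset\FF^d_S$. The first of these $\sigma$-fields is countably generated, so by Theorem~\ref{thm:galmarino} the three agree up to null sets. Hence the raw system is stable, and each of its bifurcations has a partition a.s.\ equal to one in $\HH^c_S$. Theorem~\ref{thm:closed}(b) now gives \eqref{eq:star}, and Proposition~\ref{prop:one} applies.

(ii)$\Rightarrow$(i). Let $A\in\FF$ be $f$-saturated, and put $S=1+f$. Take $\AA_t=\FF$. Let $\CC'$ consist of the processes $c_t=u\1_{\{t>S\}}$ with $u:\Omega\to\{0,1\}$ measurable, and let
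\[
X^c_t=(t\wedge1)f+\1_A\int_0^tc_s\,ds .
\]
This is a closed-loop model. The time $S$ is a stopping time for every control, and all controls agree on $[0,S]$. The choices $u\equiv1$ and $u\equiv0$ are admissible, and their observations are the processes $X$ and $Y$ of Example~\ref{ex:glance}.

Take $J(c)=\1_A$ for all $c$. Then $v=\PP(A)$, while $V(c,S)\ge\1_A\vee\PP(A\mid f)$. Bellman's principle gives $\EE[\1_A\vee\PP(A\mid f)]\le\PP(A)$. Both variables in the maximum have mean $\PP(A)$, so $\1_A=\PP(A\mid f)$ a.s.
\end{proof}

\begin{remark}
The last computation also applies in the completed case, with $f$ uniform and $A$ a nontrivial event independent of $f$. So even on the unit square, Bellman's principle fails if the classes $\DD(c,S)$ are paired with the augmented $\sigma$-fields $\FF^c_{S+}$. This is why Theorem~\ref{thm:closed} distinguishes $S$ from $S+$.
\end{remark}

\appendix
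\section{Two technical results}
The first lemma uses the notation of section~\ref{sec:info}.

\begin{lemma}[Traces of predictable sets]\label{lem:trace}
Let $X,Y$ be processes with the same state space, let $N\in\NN$ and let $\Lambda\subset[0,\infty)\times\Omega$. Suppose that $X(\omega)=Y(\omega)$ on $[0,t]$ whenever $(t,\omega)\in\Lambda$ and $\omega\notin N$. Then every $\FF^X$-predictable set coincides on $\Lambda$ with an $\FF^Y$-predictable set.
\end{lemma}
\begin{proof}
The sets with this property form a $\sigma$-field. So it suffices to treat the generators $(t,\infty)\times B$ with $B\in\FF^X_t$, and $\{0\}\times B$ with $B\in\FF^X_0$ (in which case put $t=0$). Choose $N'\in\NN$ containing $N$, and a measurable $B_0$, such that $B=\{X|_{[0,t]}\in B_0\}$ off $N'$. Then
\[
B'=\big(\{Y|_{[0,t]}\in B_0\}\setminus N'\big)\cup(B\cap N')
\]
lies in $\FF^Y_t$. Replacing $B$ by $B'$ does not change the generator on $\Lambda$.
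\end{proof}

\begin{lemma}[Backward limits]\label{lem:backward}
Let $\sigma$-fields $\GG_n$ decrease to $\GG$. Let $Z_n$ and $Z$ be integrable, and measurable for $\GG_n$ and $\GG$ respectively. Suppose that $\EE[Z_n\mid\GG_{n+1}]\le Z_{n+1}$, that $\EE[Z_n\mid\GG]\le Z$, and that $\EE Z_n\to\EE Z$. Then $Z_n\to Z$ a.s.\ and in $L^1$.
\end{lemma}
\begin{proof}
A backward supermartingale with bounded means is uniformly integrable \cite[Problem~1.3.11]{KS}. It therefore converges a.s.\ and in $L^1$ to a $\GG$-measurable limit $L$. Then $L=\lim_n\EE[Z_n\mid\GG]\le Z$, the limit being in $L^1$, and $\EE L=\EE Z$. Hence $L=Z$.
\end{proof}

\end{document}
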